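\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\be}{\mathbf e}
\newcommand{\bk}{\mathbf k}
\newcommand{\bn}{\mathbf n}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Nonlinear dispersive blow up]{Nonlinear dispersive blow up for the forced defocusing cubic Schr\"odinger equation in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A solution of the defocusing cubic Schr\"odinger equation on $\R^3$ can become unbounded in finite time when it starts from rest and is driven by a non-decaying force. For any given $k$, the force may be taken arbitrarily small in $C^k$, uniformly in space and time. The equation is energy subcritical, and the linear response to such a force is bounded. In contrast with the known examples of dispersive blow up, the short waves that focus are produced and aimed by the nonlinearity.
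\end{abstract}

\maketitle

\section{Introduction}

Dispersive blow up, studied by Bona and Saut \cite{BS1,BS2} and proposed as a source of rogue waves, occurs when short waves that start far apart reach the same place at the same time. For the free Schr\"odinger equation on $\R^d$, an example is provided by the datum
\[
u_0(x)=e^{-i|x|^2/4}(1+|x|^2)^{-d/2},
\]
whose evolution is infinite at $(x,t)=(0,1)$. Bona, Ponce, Saut and Sparber \cite{BPSS} proved that such singularities survive in nonlinear Schr\"odinger equations in all dimensions, and in the Gross--Pitaevskii equation for $d\le3$. The mechanism is linear. The short waves are present, correctly aimed, in the datum, whose derivatives of order $d+1$ are unbounded. When the datum and the force have $d+1$ bounded derivatives, the linear solution stays bounded on finite time intervals.

The question left open is whether the equation can make the short waves itself. It is sharpest for the defocusing cubic equation
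\begin{equation}\label{nls}
i\partial_tu+\Delta u-|u|^2u=f,
\end{equation}
which has no self-focusing, and whose finite energy solutions are global for $d\le3$. Without decay at infinity, the problem is locally well posed in the modulation space $M^{\infty,1}\supset C_b^{d+1}$ \cite{BO}. Global existence for bounded data was investigated by Oh \cite{Oh} and by Dodson, Soffer and Spencer \cite{DSS}. For $d=1$ and $f=0$ it has recently been proved, using integrability, by Kotani, Wang, Xu and Zhang \cite{KWXZ} and by Klaus \cite{Kl}. We know of no general result in either direction for $d=2,3$. The blow up theorems for defocusing equations in \cite{MRRS,BCGS} concern energy supercritical powers.

We prove that in three dimensions \emph{the solution of \eqref{nls} with zero initial datum can become unbounded in finite time, although $f$ is as small as we please in $C^k$}. Here $k$ is any prescribed integer; see Theorem \ref{main}. Thus positivity and subcriticality of the energy do not prevent blow up once the energy is only locally finite. The theorem has two limitations. The force is essential to the proof, and the case $f=0$ remains open. Also, the ever higher peaks occur at points that tend to spatial infinity.

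The solution is built from thin beams, each of which focuses onto a plane. When several beams share a focal plane, they exchange energy by four-wave resonance on a logarithmic time scale. This amplifies a seed of size $K^{-k_1}$, where $K$ is the wave number and $k_1$ is large, into a new beam of prescribed shape which focuses again. The force creates the slowest beams, plants the seeds and absorbs errors. The interactions are organized in a tree. For a large constant $\Lambda$, at most $\Lambda^{5/2}$ groups of beams of wave number $K$ feed one group of wave number $\Lambda K$. Faster beams travel further, so there is room for almost $\Lambda^3$ such groups, even though the durations of the stages are summable. This is where dimension three enters.

Several ideas are borrowed. Energy transfer along resonant rectangles is due to Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT}, and resonant dynamics in logarithmic time appears in the work of Hani, Pausader, Tzvetkov and Visciglia \cite{HPTV}. We use multiphase geometric optics in the spirit of Carles, Dumas and Sparber \cite{CDS}, and describe a focus by long range scattering, as in Carles \cite{Ca}. Successive amplification of tiny perturbations supplied by a force follows C\'ordoba and Mart\'inez-Zoroa \cite{CM}. Concentration of energy from far away is a classical obstacle in the dynamics of infinite particle systems \cite{FD}.

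Section 2 collects three analytic tools. Section 3 states the theorem, describes the construction and reduces the proof to two propositions. The first concerns a single focus and is proved in Section 4. The second places the beams in space and is proved in Section 5.

\section{Mathematical preliminaries}

\subsection{Conventions and a correction scheme}

Fix $k\ge1$ and put $k_1=1000k$. Let $\nu>0$ be a sufficiently small absolute constant, let $K$ be a large parameter, and set $B=K^\nu$. Constants may depend on all fixed parameters, but not on $K$. \emph{In the expression $B^C$, however, the exponent is absolute.}

A function of $(t,y)$, where $y=(X,\zeta)\in\R^2\times\R$, is \emph{moderate} if each of its derivatives, multiplied by any power of $\zeta$, is bounded by a power of $\log K$. It is \emph{small} if it is $K^{-c}$ times a moderate function for some $c>0$. Coefficients of equations are allowed polynomial growth in $\zeta$.

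\begin{lemma}\label{corr}
Let $\mathcal E=\mathcal E_0+\mathcal E_1$ be a system of equations and side conditions for an unknown $b$. Assume that $\mathcal E_0$ is a linear operator plus a polynomial in $b,\bar b$ with moderate coefficients, and that $\mathcal E_1$ is a differential polynomial with small coefficients. Let $b^0$ be moderate and $\mathcal E_0(b^0)$ small. Suppose that a linear operator $\mathcal I$ preserves moderate functions and that $\mathcal E_0'(b^0)\mathcal I-\mathrm{Id}$ maps them to small ones. Then for every $M$ there is $b$ such that $b-b^0$ is small and $K^M\mathcal E(b)$ is moderate.
\end{lemma}

\begin{proof}
By Taylor's formula, each replacement of $b$ by $b-\mathcal I\mathcal E(b)$ improves the error by a fixed power of $K$.
\end{proof}

In the applications $\mathcal I$ solves ordinary differential equations along rays, so the correction does not enlarge supports.

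\subsection{Passage through a one-dimensional focus}

We use the following results from Deift and Zhou \cite[Section 1 and Theorem 1.10]{DZ}. The map from $q_0$ to its Zakharov--Shabat reflection coefficient $r$ is injective on $H^{1,1}(\R)$. The solution of $iq_t+q_{zz}=2|q|^2q$ with datum $q_0\in H^{1,1}$ satisfies, uniformly in $z$ as $t\to+\infty$,
\[
q=t^{-1/2}\alpha(\zeta)e^{iz^2/4t-2i|\alpha(\zeta)|^2\log 2t}+o(t^{-1/2}),\qquad \zeta=z/2t,
\]
where $|\alpha|^2=-\frac1{4\pi}\log(1-|r|^2)$ and
\[
\arg\alpha(\zeta)=\frac1\pi\int_{-\infty}^\zeta\log(\zeta-s)\,d\log(1-|r(s)|^2)+\frac\pi4+\arg\Gamma(2i|\alpha|^2)+\arg r(\zeta).
\]
In particular $\alpha$ determines $r$. The \emph{profile} $b$ of a function $a(t,X,z)$ is defined by
\begin{equation}\label{prof}
a=|t|^{-1/2}e^{iz^2/4t}\,b(t,X,z/2t).
\end{equation}

\begin{lemma}\label{focus}
Let $\chi\in C_c^\infty(\R^3)$ be nonnegative and even in $\zeta$. The equation $i\psi_t+\psi_{zz}=|\psi|^2\psi$ has a global solution $\psi(t,X,z)$, smooth in all variables and Schwartz in $z$, which vanishes when $\chi(X,\cdot)=0$ and has the following property. For each $M$ and $|t|\ge2$, its profile is $\beta_M+O(|t|^{-M})$ in every Schwartz seminorm. The function $\beta_M$ is supported in $\operatorname{supp}\chi$, its derivatives are bounded by powers of $\log|t|$, and $|\beta_M|^2=\chi^2+O(|t|^{-1/2})$ in $C^\infty$.
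\end{lemma}

\begin{proof}
Take $r=(1-e^{-2\pi\chi^2})^{1/2}$. Then $\sqrt2\alpha$ is $\chi$ times a smooth unimodular function. The profile equation $it\beta_t+(4t)^{-1}\beta_{\zeta\zeta}=|\beta|^2\beta$ has a formal solution
\[
e^{-i\chi^2\log2t}\Big(\sqrt2\alpha+\sum_{m\ge1}t^{-m}P_m(\log t,y)\Big),
\]
with $P_m$ polynomial in $\log t$ and supported in $\operatorname{supp}\chi$. Indeed, at order $m$ one inverts $\partial_{\log t}-m$ plus a nilpotent matrix.

Truncate at order $M'$ and solve for the remainder from $t=+\infty$, as in \cite{LS}. In any weighted Sobolev space $H^{s,s}(\R^3)$, $s\ge2$, this is a contraction for the norm $\sup t^{M'}\|\cdot\|$ once $M'$ is large. By uniqueness the solution does not depend on $s$ or $M'$. It extends to all times by global well-posedness in the Schwartz class. Its reflection coefficient is $r$, by the asymptotics quoted above. Conjugating the potential replaces $r(\zeta)$ by $\overline{r(-\zeta)}$, so $\psi(0)$ is real. Hence $\psi(-t)=\overline{\psi(t)}$, which gives the assertion for $t<0$.
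\end{proof}

\subsection{Resonant amplification}

The interactions are governed by the system
\begin{equation}\label{ode}
\begin{aligned}
i\dot s&=-|s|^2s+2\sum_rE_rp_rp_r'\bar q_r,& i\dot q_r&=-|q_r|^2q_r+2E_rp_rp_r'\bar s,\\
i\dot p_r&=-|p_r|^2p_r+2\bar E_rsq_r\bar p_r',& i\dot p_r'&=-|p_r'|^2p_r'+2\bar E_rsq_r\bar p_r,
\end{aligned}
\end{equation}
where the dot is $d/d\sigma$, the index $r$ runs over a finite set, and $E_r=\exp(i\mu_re^\sigma)$ with $\mu_r>0$. We call $s$ the \emph{center}, $p_r,p_r'$ the \emph{pumps} and $q_r$ the \emph{partners}. The oscillation of $E_r$ switches the interaction off. Put $\vartheta=2^{-1/20}$.

\begin{lemma}\label{gate}
Let $0<\rho_r\le1$ and $\gamma=2(\sum\rho_r^2)^{1/2}\ge10$. There are $\lambda$ with $\re\lambda\ge\gamma-2$ and a smooth family of solutions, indexed by $\varkappa\in\C$, such that
\[
p_r=p_r'\sim\sqrt{\rho_r}e^{i\rho_r\sigma},\qquad s\sim\varkappa e^{\lambda\sigma},\qquad q_r=O(e^{\sigma\re\lambda})\qquad(\sigma\to-\infty).
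\]
As $\sigma\to+\infty$, each component is $Ze^{i|Z|^2\sigma}+O(e^{-\sigma/2})$, smoothly in $\varkappa$. We call $Z$ its final value.
\begin{enumerate}
\item Divide $s$ and $q_r$ by $\Gamma(\sigma)=(1+e^{-\sigma})^{-\re\lambda}$. Then the solutions, their derivatives in $\varkappa$ and the forward propagator of the linearized system are polynomially bounded in the time variables, locally uniformly in $\varkappa$.
\item For each $\gamma_0\ge10$ there is $\rho_*>0$ with the following property. If the $\rho_r$ are equal, $\mu_r\in[1,2]$ and $\gamma\in[\gamma_0,2\gamma_0]$, then the final value $G(\varkappa)$ of $s$ has a smooth inverse on $\{|G|^2\le4\rho_*\}$ which commutes with rotations.
\item There is an absolute $\rho_{**}>0$ with the following property. If $\rho_0\le\rho_{**}$ and $\mu_0$ is small enough in terms of the other parameters, then for some $\varkappa$ the final value of $q_0$ has squared modulus $\vartheta\rho_0$.
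\end{enumerate}
\end{lemma}

\begin{proof}
{\it Step 1.} With unperturbed pumps, the linearized equations for $s$ and $w_r=E_re^{2i\rho_r\sigma}\bar q_r$ are
\begin{equation}\label{lin}
\dot s=-2i\sum\rho_rw_r,\qquad \dot w_r=2i\rho_rs+i(2\rho_r+\mu_re^\sigma)w_r.
\end{equation}
At $\sigma=-\infty$ the matrix is Hermitian with eigenvalues $\gamma,0,\dots,0,-\gamma$, up to a perturbation of norm at most $2$. So it has a simple eigenvalue $\lambda$ within $2$ of $\gamma$, and the others have real part at most $2$.

Use the unknowns $e^{-\lambda\sigma}(s,w_r)$ and $e^{-i\rho_r\sigma}(p_r,p_r')$. For $\sigma\le0$, system \eqref{ode} is then an exponentially small perturbation of an autonomous system with equilibria indexed by $\varkappa$. The linearization at these equilibria is block triangular and has no eigenvalue with positive real part. A contraction from $-\infty$ gives the family, and Gronwall's inequality gives (1) for $\sigma\le0$.

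The sum of the squared moduli is conserved. For $\sigma\ge0$, one integration by parts in the terms containing $E_r$ reduces each equation to $i\dot b=-|b|^2b+O(e^{-\sigma})$. The linearized flow of $i\dot b=-|b|^2b$ grows at most linearly. This gives the final values and the rest of (1).

{\it Step 2.} In case (2), use the unknowns $s$, $q_r/\rho_r$, $p_r/\sqrt{\rho_r}$, $p_r'/\sqrt{\rho_r}$ and the maximum norm. All the bounds of Step 1 then depend only on $\gamma_0$. The growing solution of \eqref{lin} satisfies
\begin{equation}\label{mr}
|s|^2=\sum|w_r|^2,
\end{equation}
and the linear flow on $[0,\infty)$ is uniformly invertible. Thus $|G'(0)|\ge c(\gamma_0)$, and the inverse function theorem applies. Commutation with rotations follows from the symmetry $(s,q_r)\mapsto(e^{i\alpha}s,e^{-i\alpha}q_r)$.

{\it Step 3.} For (3), first keep only the index $r=0$, with $\mu_0=1$. Step 1 applies with the eigenvalue $\lambda_0=(\sqrt3+i)\rho_0$. If $E_0$ is replaced by $1$, conservation of the Hamiltonian shows that $I=|q_0|^2$ satisfies $\dot I=2\sqrt3I(\rho_0-I)$ on the unstable manifold. Hence $I$ runs from $0$ to $\rho_0$. Now divide the unknowns by $\sqrt{\rho_0}$ and use the time $\rho_0\sigma$. As $\rho_0\to0$, the true solutions converge to these orbits for negative times, while the moduli change by $O(\rho_0)$ for positive times. So for $\rho_0\le\rho_{**}$ some parameter $\varkappa'$ gives a final value of $I$ larger than $\vartheta\rho_0$.

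Next consider \eqref{lin} with all indices and $\mu_0=0$. After integration by parts, the $w_r$ with $r\ne0$ decouple as $\sigma\to+\infty$, up to coefficients $O(e^{-\sigma})$. Therefore, for the solution with $s\sim e^{\lambda\sigma}$ at $-\infty$, the limit $c_0=\lim_{\sigma\to+\infty}e^{-\lambda_0\sigma}s$ exists. Suppose that $c_0=0$. Then $(s,w_0)$ decays exponentially. By \eqref{mr} so do the other $w_r$, and integration by parts from $+\infty$ shows that these are $O(e^{-\sigma})$. Consequently
\[
H=\sum(2\rho_r+\mu_re^\sigma)|w_r|^2+4\sum\rho_r\re(s\bar w_r)
\]
tends to zero at both ends. But $\dot H=\sum\mu_re^\sigma|w_r|^2$ is nonnegative and not identically zero. Hence $c_0\ne0$.

Finally take $\varkappa=\varkappa'\mu_0^{\lambda_0}/c_0$ and let $\mu_0\to0$. As long as $\mu_0e^\sigma$ is small, $s$ and the partners obey the linear system just considered, with coefficients perturbed by $O((\mu_0e^\sigma)^c)$. By Gronwall's inequality, the solution translated by $\log\mu_0$ converges to the one-index solution with parameter $\varkappa'$. So do its final moduli. Continuity in $\varkappa$ gives (3).
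\end{proof}

From now on $\gamma_0=2k_1/\nu+10$ and $\rho=\min(1,\rho_*,\rho_{**})$.

\section{Blow up for the forced nonlinear Schr\"odinger equation}

\begin{theorem}\label{main}
Let $d\ge3$, $k\ge1$ and $\varepsilon>0$. There are $t_*\in(0,\infty)$ and a function $f$ with $\|f\|_{C^k(\R^d\times[0,t_*])}\le\varepsilon$ such that
\begin{enumerate}
\item equation \eqref{nls} has a solution $u\in C^1([0,t_*);C_b^\infty(\R^d))$ with $u(0)=0$, and
\item $\limsup_{t\uparrow t_*}\|u(t)\|_{L^\infty}=\infty$.
\end{enumerate}
When $d=3$, the pair $(u,f)$ is a sum of pairs $(u_m,f_m)$ with disjoint compact supports. Each of them solves \eqref{nls} on $[0,t_*]$, and $\sup|u_m|\to\infty$.
\end{theorem}

By the local theory, $u$ is the only solution in $C([0,t_*);M^{\infty,1})$. The last assertion shows that finite energy solutions obey no $L^\infty$ bound depending only on the time and the $C^k$ norm of the force. It suffices to treat $d=3$, since one can add variables on which nothing depends.

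\subsection{Scales}

Let $\Lambda$ be large depending on $k$, and put $K_j=\Lambda^j$. Choose a sequence $g_n$ of period $n_0=n_0(\nu)$, with $|g_{n+1}-g_n|\le\nu/1000$, which rises from $1/300$ to $(1+14\nu)/3$ and falls back as $n$ runs through $[jn_0,(j+1)n_0)$. These indices form \emph{level} $j$, and for them $K=K_j$. The maximum is taken at three consecutive indices, called \emph{fast} and said to be of types I, II and III in increasing order. Define
\begin{equation}\label{scales}
L_n=K^{-g_n},\qquad w_n=\frac{64^{-n}}{L_nL_{n+1}},\qquad t_{n+1}-t_n=8\cdot64^nL_nL_{n+1}L_{n+2}.
\end{equation}
For large $\Lambda$ we have $64^n\le CB^{1/1000}$, so $t_n$ increases to a finite limit $t_*$.

An \emph{event} of index $n$ is a focus at time $t_n$. It has a center, two tangential coordinate axes and a normal one. Its first tangential, second tangential and normal axes are, respectively, the normal, first tangential and second tangential axes for index $n+1$. We describe it in coordinates $(t,x,z)\in\R\times\R^2\times\R$, obtained by a translation, a Galilean transformation which brings its outgoing beam to rest, and the scaling of \eqref{nls} with unit length $w_n^{-1}$. Set
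\[
\ell_1=F=w_nL_n,\quad \ell_2=4w_nL_{n+1},\quad T_\pm=w_n^2|t_{n\pm1}-t_n|,\quad X_i=x_i/\ell_i,
\]
\[
U=FB^{-20},\qquad P=F^{2/5}.
\]
Two curvatures $h_\pm$ are defined as follows. We take $h_-=h_+$ if $n$ is fast, and $h_-=B^{-1/2}/F$ otherwise. In the original units, $1/h_+$ for index $n$ equals $1/h_-$ for index $n+1$ minus $t_{n+1}-t_n$. Then
\[
K^{1/400}\le F\le K^{1/2},
\]
and the numbers $\ell_2/F$, $T_\pm/F$ and $h_\pm FB^{1/2}$ lie between $B^{-1/20}$ and $B^{1/20}$. For fast indices so does $K/(w_nUB^6)$. Since $\nu$ is small, every factor $B^C$ below is at most $F^{1/100}$.

\subsection{Circuits}

The waves taking part in an event form a finite set of \emph{nodes}. A node $j$ has a wave vector $v_j\in\R^2$, curvatures $h_j^1,h_j^2$ and a polynomial $\theta_j$. Its phase is
\begin{equation}\label{phase}
\varphi_j=\phi_j+\theta_j(x-2v_jt),\qquad
\phi_j=\sum_{i=1}^2\frac{h_j^ix_i^2/4+v_j^ix_i-(v_j^i)^2t}{1+h_j^it}.
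\end{equation}
Note that $\partial_t\phi_j+|\nabla\phi_j|^2=0$.

We begin with the \emph{output}, which has wave vector $0$, curvatures $(-1/T_+,h_+)$ and $\theta=0$. Attaching a \emph{rectangle} $r$ with sides $\ba,\bb$ to a base node $s$ creates two pumps, with wave vectors $v_s+\ba$ and $v_s+\bb$, and an opposite node, with wave vector $v_s+\ba+\bb$. The sides satisfy $2\ba\cdot\bb=\delta_r$, where $\delta_r\in(0,1)$ is specified below. There are two kinds of \emph{gate} at $s$.
\begin{itemize}
\item An \emph{amplifier} consists of several rectangles attached to $s$. Its center is $s$.
\item A \emph{converter} consists of a main rectangle attached to $s$, and several auxiliary rectangles attached to the opposite node, which is its center.
\end{itemize}
In each rectangle of a gate, the partner is the vertex opposite to the center. A \emph{generation} places a gate at every pump that does not yet have one; the first generation is a gate at the output. Generations of converters skip the auxiliary pumps. The pumps of the last generation are the \emph{inputs}.

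A \emph{lens} in direction $i$ consists of two generations of amplifiers. Write $x_\perp=x_i$, and let $x_\parallel$ be the other tangential coordinate. In the coordinates $(x_\parallel,x_\perp)$ each rectangle has sides
\[
\ba=(V+\xi,\eta),\qquad \bb=(\beta,Q-\eta),\qquad \xi\in[0,\Xi],\quad\eta\in[P,2P],
\]
where $\beta=O(P^2/U)=O(1)$ is determined by $\delta_r$. Compared with the base, the pumps have $h^i$ increased by $\kappa$, and $\theta$ increased by
\[
-x_\parallel\, g(x_\perp)/V,\qquad g(x_\perp)=\kappa Qx_\perp/2+\kappa^2x_\perp^2/4.
\]
For the opposite node both increments are doubled. The parameters are
\[
\begin{array}{c|c|c|c|c}
\text{lens, generation}&\kappa&V&Q&\Xi\\\hline
i=1,\text{ first}&1/T_++h_-/2&U(2\kappa/h_-)^2&0&UB^{-42}\\
i=1,\text{ second}&h_-/2&-U&0&UB^{-42}\\
i=2,\text{ first}&(1/T_--h_+)/2&U&B^{55}&UB^{-100}\\
i=2,\text{ second}&(1/T_--h_+)/2&-U&B^{55}&UB^{-100}
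\end{array}
\]
Thus $U\le|V|\le UB^2$, and the increments of $\theta$ in the two generations cancel.

A \emph{square} is a rectangle whose vertices have equal curvatures and $\theta=0$. Identifying $\R^2$ with $\C$, its sides are $\ba=\ba^0+\alpha$ and $\bb=i\ba+\delta_r\ba/(2|\ba|^2)$, where
\begin{equation}\label{menu}
\alpha\in[U,2U]^2,\qquad w_n\ba^0\in K\Lambda^{-2}\Z^2,\qquad|w_n\ba^0|\le10\Lambda K.
\end{equation}
We call $\xi,\eta,\alpha$ the \emph{fine} parameters and $\ba^0$ the \emph{coarse} ones. They are chosen separately for each rectangle.

The \emph{circuit} of an event consists of a lens in direction $1$ followed by a lens in direction $2$. In a fast event, generations of squares are inserted between the lenses, where both curvatures equal $h_+$. For types I and III we insert one generation of amplifiers. For type II we insert one generation of amplifiers, then $N=\lceil2\log_2\Lambda\rceil+20$ generations of converters, then one more of amplifiers. The inputs have curvatures $(h_-,1/T_-)$ and $\theta=0$. Every node except the output has positive curvatures, and $|v_j|\le UB^{6.1}$.

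In time, the generations act in the reverse of the order in which they were attached. They occupy consecutive intervals, called \emph{windows}, of which the last ends at $t=B^{10}$. The ratio of the endpoints is $B$ for amplifiers and $B^{1/N}$ for converters. Put $\delta_r=\mu_r/\bar t$, where $\bar t$ is the geometric midpoint of the window.

Inputs and nodes carrying an amplifier are assigned the \emph{intensity} $\rho$. A node carrying a converter has $\vartheta$ times the intensity of its main pumps. In Lemma \ref{gate}, let $\rho_r$ be the intensity of the pumps of $r$. Each gate has the least number of rectangles for which $\gamma\ge\gamma_0$ (amplifiers) or $\gamma\ge N\gamma_0$ (converters). The $\mu_r$ are fixed and rationally independent. They lie in $[1,2]$, except for main rectangles, where they are as small as Lemma \ref{gate}(3) requires. A circuit of type II therefore has at most
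\begin{equation}\label{count}
C(k)\,\vartheta^{-2N}2^NN^2\le C'(k)\Lambda^{2.3}
\end{equation}
nodes. Every other circuit has at most $C(k)$.

Each $v_j$ is the sum of a set $\pi(j)$ of sides, called the \emph{path} of $j$. The sides $\bb$ of lenses are \emph{short}, and all other sides are \emph{long}. A \emph{charge} is an integer vector $\bn=(n_j)$ with $\sum n_j=1$. Set
\[
\omega_\bn=\sum n_j|v_j|^2-\Big|\sum n_jv_j\Big|^2.
\]

\begin{definition}\label{nd}
A circuit is \emph{non-degenerate} if
\begin{enumerate}
\item $|v_j-v_l|\ge P/B$ for $j\ne l$, and $|v_j-v_l|\ge FB^{-121}$ if $\pi(j)$ and $\pi(l)$ have different sets of long sides;
\item $|\omega_\bn|\ge B^{-1}\sup|\omega_\bn|$ for $|\bn|\le M_0$, the supremum being over the fine parameters.
\end{enumerate}
The constant $M_0=M_0(k)$ is fixed in Section \ref{nf}.
\end{definition}

The \emph{tube} of node $j$ is the set $|x-2v_jt|+|z|\le B^3(F+|t|)$. By (1), the tubes of an event are disjoint for $|t|\ge F^{4/5}$.

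An \emph{approximate solution} is a function, smooth in space and piecewise smooth in time, whose jumps and whose error in the unforced equation are $O(K^{-k_1/2})$, with their derivatives up to order $20k$, in the original variables. Each derivative of the functions below costs at most $K^3$. So amplitudes that solve their equations up to $K^{-k_1}$ times a moderate function give approximate solutions.

\begin{proposition}\label{event}
For a non-degenerate circuit and large $K$, there are moderate functions $b_j^-$, one for each input, supported in $[-2.1,2.1]^3$ and with $|b_j^-|^2\le\rho+o(1)$, such that the following holds. Let $b_*$ be moderate and supported in $[-2/3,2/3]^3$, with $|b_*|^2\le2\rho$. Then there is an approximate solution on $|t|\le F^{4/5}$, supported in the union of the tubes, such that $\sup|u(0)|\ge c>0$ and
\[
u=|t|^{-1/2}e^{iz^2/4t}\sum_je^{i\varphi_j}\,b_j^\pm\Big(\frac{x_1-2v_j^1t}{\ell_1},\frac{x_2-2v_j^2t}{\ell_2},\frac z{2t}\Big)\qquad\text{at }t=\pm F^{4/5}.
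\]
For the minus sign the sum is over the inputs, and for the plus sign it is over all nodes. The $b_j^+$ are moderate and supported in $[-3,3]^2\times[-B,B]$. For the output, $b_j^+=b_*$.
\end{proposition}

Note that the $b_j^-$ do not depend on $b_*$. This prevents constants from accumulating from one event to the next.

Given $j_2>j_1$, we form a finite \emph{tree} of events. Its root is an event whose index immediately precedes the fast indices of level $j_2+1$, and whose output is at rest. Each input of an event of index $n$ is declared to be the output of a new event of index $n-1$, centered on the axis of its tube. This is continued down to the index of type I in level $j_1$. A \emph{beam} is a node, with these identifications made. It lives from its first event until $t_*$.

\begin{proposition}\label{place}
Let $\Lambda$ be large, and then let $j_1$ be large. For every $j_2>j_1$ the parameters can be chosen so that all circuits are non-degenerate, and any two beams without a common event have disjoint tubes while both are alive.
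\end{proposition}

\subsection{Proof of blow up}

\begin{proof}[Proof of Theorem \ref{main}]
{\it Step 1.} We first propagate a single beam between events. In its rest frame put
\[
\lambda_i=\ell_i(1+h^it)\quad(i=1,2),\qquad\lambda_3=2t,\qquad D=|t|(1+h^1t)(1+h^2t).
\]
The substitution $u=D^{-1/2}e^{i\phi_j+iz^2/4t}\,b(t,x_1/\lambda_1,x_2/\lambda_2,z/\lambda_3)$ turns the unforced equation into
\[
i\partial_tb+\sum\lambda_i^{-2}\partial_i^2b=D^{-1}|b|^2b.
\]
For an input, consider this backward from $t=-F^{4/5}$ to the end of the preceding event. For every node other than the output, consider it forward on $[F^{4/5},\infty)$. In both cases
\[
\int D^{-1}dt\le C\log K,\qquad\int\lambda_i^{-2}dt\le B^CF^{-4/5}.
\]
Use the time $d\sigma=(D^{-1}+F^{1/2}\sum\lambda_i^{-2})dt$, whose range has length $O(\log K)$. The dispersive term is then small. It remains small after conjugation by $e^{i\theta_j}$, since the derivatives of $\theta_j$ in $X$ are $O(B^C)$. The rest of the equation is solved by a rotation of the phase. Lemma \ref{corr} gives an approximate solution inside the tube.

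{\it Step 2.} At $t=-T_-$ an input is focused in its second direction. By the choice of the axes and of $h_\pm$, its phase is that of the output of the preceding event. By \eqref{scales},
\[
w_{n-1}(t_n-t_{n-1})=8L_{n+1},\qquad 8w_n(t_n-t_{n-1})=L_{n-1}.
\]
So the profile variables of the preceding event are, up to order and sign, $\frac14+o(1)$ times the present ones. The amplitude changes by a factor $1+o(1)$. The resulting profile is therefore an admissible $b_*$.

Apply Proposition \ref{event} at every event of a tree given by Proposition \ref{place}, with $b_*=0$ at the root. The pieces fit together at the ends of the events, and simultaneous pieces have disjoint supports. Thus their sum is, near each beam, an approximate solution for the value of $K$ at its level. The inputs of the earliest events are switched on by a cutoff in time. This costs a force which is bounded in $C^{k+1}$ by a constant depending on $j_1$ but not on $j_2$.

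{\it Step 3.} At a jump time $t'$, the equation shows that the jumps $[\partial_t^mu]$, $m\le k+2$, are $O(K^{-400k})$ in $C_x^{k+3}$. For $t>t'$ subtract
\[
\chi_0\big(K^3(t-t')\big)\sum_{m\le k+2}\frac{(t-t')^m}{m!}[\partial_t^mu],
\]
where $\chi_0$ is a cutoff equal to $1$ near $0$. We obtain a compactly supported function $u_{j_2}$, of class $C^{k+2}$, which starts from rest. It solves \eqref{nls} with a force bounded in $C^{k+1}$ independently of $j_2$. At the fast events of level $j_2$ its maximum is at least $cw_n\ge cK_{j_2}^{1/2}$.

Translate the $u_{j_2}$ so that their supports are far apart, and add them. Before any time $t<t_*$ only finitely many levels have begun, so the sum is bounded there together with its derivatives. It is unbounded as $t\uparrow t_*$. Finally, shift time so that the solution starts at $0$, and replace $u$ by $\epsilon u(\epsilon x,\epsilon^2t)$. This multiplies the $C^k$ norm of the force by at most $\epsilon^3$.
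\end{proof}

\section{Interaction of beams at a focus}

This section proves Proposition \ref{event}. Estimates on phases and coefficients hold together with all derivatives in the variables $(B^{-10}t,X)$. The \emph{box} of node $j$ is the set where $|x-2v_jt|\le FB$ and $|t|\le F^{4/5}$.

\subsection{Resonances}

Let $[j]$ denote the charge concentrated at node $j$. For a rectangle $r$, let $\varrho_r$ be the sum of $[j]$ over its pumps minus the sum over its other two vertices, and set $\Psi_r=\varrho_r\cdot\varphi$. A charge is \emph{resonant} if it has the form $[j]+\sum m_r\varrho_r$. Since distinct nodes have distinct paths, $j$ is then unique.

\begin{lemma}\label{mis}
One has $\Psi_r=O(B^C)$ for $|t|\le B^{130}$, $|x|\le B^{130}F$. One has $\Psi_r=\delta_rt+O(B^{-1})$ for $|t|\le B^{22}$, $|x|\le B^9F$.
\end{lemma}

\begin{proof}
For a square, $\Psi_r=\delta_rt/(1+h_+t)$. For a lens, pass to the rest frame of the base. Each summand in \eqref{phase} equals its value at $t=0$ minus $t(v+hx/2)^2/(1+ht)$. Up to errors $O(B^CP^2/F)$, the parallel parts of the $\phi_j$ therefore contribute $2t(V+\xi)\beta$. The perpendicular parts contribute
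\[
2t(\eta+\kappa x_\perp/2)(Q-\eta+\kappa x_\perp/2)=2t\eta(Q-\eta)+2tg(x_\perp).
\]
The $\theta_j$ contribute $-2t(V+\xi)g(x_\perp)/V$. Hence
\[
\Psi_r=\delta_rt-2t\xi g(x_\perp)/V+O(B^CF^{-1/5}).
\]
In the smaller region $\kappa|x_\perp|\le B^{9.2}$, and the values of $\Xi$ and $Q$ give the claim.
\end{proof}

Three combinatorial facts will be used.

(R1) \emph{If $[l]+[m]-[l']$ is resonant with $j$, then $\{l,m\}=\{l',j\}$, or these two pairs are the diagonals of a rectangle.} Indeed, $\pi(l)+\pi(m)=\pi(l')+\pi(j)$ as multisets. Take a side in these paths whose rectangle $r$ is furthest from the output. It lies in a path on each side of the identity, and the two corresponding nodes are vertices of $r$. If they coincide, we are in the first case. Otherwise they differ by the other side of $r$. Then so do the remaining two nodes, which must also be vertices of $r$.

(R2) \emph{If $\bn=[j]+\sum m_r\varrho_r$ is bounded and $m\ne0$, then the boxes of the nodes in $\operatorname{supp}\bn$ have common points only when $|t|\le CB^{21}$.} Take $r$ furthest from the output with $m_r\ne0$. Its pumps lie in $\operatorname{supp}\bn\cup\{j\}$, and their wave vectors differ by at least $U/2$. Since $v_j=\sum n_lv_l$, the wave vectors in $\operatorname{supp}\bn$ form a set of diameter at least $cU$.

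(R3) \emph{Call a node old if it is an input, or a center or partner of a gate acting before a given window. A charge supported on old nodes is not resonant with any other node.} Assign $0$ to the old nodes and generic real numbers to the remaining centers. Define the values at the partners so that the resulting linear form vanishes on every $\varrho_r$. This form is nonzero at each node that is not old.

\begin{lemma}\label{nonres}
Let $\bn$ be a non-resonant charge with $|\bn|\le M_0$, and put
\[
\Omega_\bn=-\partial_t(\bn\cdot\varphi)-|\nabla(\bn\cdot\varphi)|^2.
\]
Then $|\omega_\bn|\ge F^{1/10}$, and $\Omega_\bn=\omega_\bn(1+o(1))$ on the intersection of the boxes of the nodes in $\operatorname{supp}\bn$.
\end{lemma}

\begin{proof}
{\it Step 1.} For sides $\be,\be'$, let $n_\be$ be the sum of the $n_j$ with $\be\in\pi(j)$, and $n_{\be\be'}$ the sum of those with $\be,\be'\in\pi(j)$. Then
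\begin{equation}\label{gram}
\omega_\bn=\sum_{\be,\be'}c_{\be\be'}\,\be\cdot\be',\qquad c_{\be\be'}=n_{\be\be'}-n_\be n_{\be'}.
\end{equation}
In particular $c_{\be\be}=n_\be-n_\be^2\le0$. Suppose that $\be,\be'$ belong to distinct rectangles $r,r'$, with $r'$ at least as far from the output as $r$. Then
\[
c_{\be\be'}=\tilde n_\be n_{\be'},
\]
where $\tilde n_\be=1-n_\be$ if $\be$ lies in the path of the base of $r'$, and $\tilde n_\be=-n_\be$ otherwise. So the part of \eqref{gram} involving both $r$ and $r'$ is
\begin{equation}\label{cross}
2(\tilde n_\ba\ba+\tilde n_\bb\bb)\cdot(n_{\ba'}\ba'+n_{\bb'}\bb').
\end{equation}

Call a pair $(\be,\be')$ \emph{active} if $c_{\be\be'}\ne0$ and it does not consist of the two different sides of one rectangle. Suppose that no pair is active. Then every $n_\be$ is $0$ or $1$. Comparing each side with a side furthest from the output for which $n_\be=1$ shows that $\{\be:n_\be=1\}$ is the path of a node $j$. The $n_\be$ determine $\bn$ modulo the $\varrho_r$, so $\bn$ is resonant with $j$. Hence some pair is active.

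{\it Step 2.} The function $\omega_\bn$ is rational of bounded degree in the fine parameters, with a denominator comparable to a constant. Its supremum therefore controls its derivatives in these parameters, each normalized by its range. We take the first of the following cases that applies.

(a) \emph{An active pair contains a side of a square.} If it is diagonal, then $\omega_\bn$ contains the term $(c_{\ba\ba}+c_{\bb\bb})|\ba|^2$. Otherwise one factor in \eqref{cross} ranges over a square of side at least $U$, and the other varies by at least $P$. So $\sup|\omega_\bn|\ge cUP$.

(b) \emph{An active pair consists of long sides of the same lens.} The derivative $\partial_\xi\partial_{\xi'}$, or $\partial_\xi^2$, gives $\sup|\omega_\bn|\ge c\,\Xi^2$. In the remaining cases $n_\ba\in\{0,1\}$ for all long sides.

(c) \emph{An active pair has one side in each lens, and one of them is long.} Let $r$ lie in the first lens and $r'$ in the second. The derivatives $\partial_\xi\partial_{\eta'}$ and $\partial_\eta\partial_{\xi'}$ of $\omega_\bn$ equal $2(c_{\ba\ba'}-c_{\ba\bb'})$ and $2(c_{\ba\ba'}-c_{\bb\ba'})$, up to $o(1)$. If one of these integers is nonzero, then $\sup|\omega_\bn|\ge B^{-C}UP$. If they vanish for all $r,r'$, then some $c_{\ba\ba'}\ne0$, and for that $r$
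\[
\partial_\xi\omega_\bn=2B^{55}\sum_{r'}c_{\ba\ba'}+O(1).
\]
The terms $\tilde n_\ba n_{\ba'}$ of this sum are all nonnegative if $n_\ba=0$ and all nonpositive if $n_\ba=1$. Thus $\sup|\omega_\bn|\ge cUB^{13}$.

(d) \emph{An active pair lies in one lens.} It contains a short side. Recall that $\beta=(\delta_r/2-\eta(Q-\eta))/(V+\xi)$. One of the derivatives $\partial_\xi\partial_{\eta'}$, $\partial_\eta\partial_{\xi'}$, $\partial_\eta\partial_{\eta'}$ of \eqref{cross} gives $\sup|\omega_\bn|\ge B^{-C}P^2$. If all such active pairs are diagonal, $\partial_\eta^2$ gives the same bound.

(e) \emph{An active pair consists of short sides of different lenses.} The derivative $\partial_\eta^2\partial_{\eta'}$ gives $\sup|\omega_\bn|\ge cP^3/(UB^2)\ge F^{1/5}$.

By Definition \ref{nd}, these bounds hold for $|\omega_\bn|$ itself after division by $B$.

{\it Step 3.} Put $\bk_j=\nabla\phi_j$. Since $\nabla\theta_j=O(B^C/F)$,
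\[
\Omega_\bn=\sum n_j|\bk_j|^2-\Big|\sum n_j\bk_j\Big|^2+O(B^C).
\]
On the box of $j$ we have $|\bk_j-v_j|\le B^{1.2}$. Hence $\Omega_\bn=\omega_\bn+O(UB^8)$, which settles cases (a)--(c).

For (d) and (e), let $\bk_\be$ be the difference of the $\bk_j$ at the two ends of $\be$. We claim that
\begin{equation}\label{act}
\Omega_\bn=\sum_{\rm active}c_{\be\be'}\,\bk_\be\cdot\bk_{\be'}+O(B^C).
\end{equation}
For $|t|\le B^{130}$ this follows like \eqref{gram}. Indeed, by Lemma \ref{mis}, the four vectors $\bk_j$ of a rectangle form a parallelogram up to $O(B^C/F)$, and $\bk_\ba\cdot\bk_\bb=O(B^C)$. For $|t|>B^{130}$, Definition \ref{nd} shows that all nodes of $\operatorname{supp}\bn$ have the same long sides. The nodes with a given set of long sides form a tree joined by short sides. Expanding along this tree gives \eqref{act} again.

In both situations $|x-2v_jt|\le CF^{6/5}$ at every node used. So the perpendicular component of $\bk_\be$ differs from that of $\be$ by $O(BF^{1/5})$. The parallel curvature $h$ is the same at both ends, so the parallel component is that of $\be$ divided by $1+ht=1+O(BF^{-1/5})$. Thus $\Omega_\bn-\omega_\bn$ is $O(B^CF^{3/5})$ in case (d) and $O(B^C)$ in case (e). Both errors are $o(|\omega_\bn|)$.
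\end{proof}

\subsection{Removal of the non-resonant terms}\label{nf}

Insert $u=\sum e^{i\varphi_j}a_j(t,X,z)$ in the unforced equation, with $a_j$ supported in the box of $j$. Every term has the form $c\,e^{i\bn\cdot\varphi}\mathcal M$. Here $\mathcal M$ is a monomial in the $a_j$, $\bar a_j$ and their derivatives in $(X,z)$, and $n_j$ is the number of factors $a_j$ minus the number of factors $\bar a_j$.

If $\bn$ is resonant with $j$, put the term in the equation for $a_j$. Otherwise cancel it by adding $\pm c\,\Omega_\bn^{-1}e^{i\bn\cdot\varphi}\mathcal M$ to $u$. After the time derivatives of the $a_j$ are replaced by means of their equations, the new terms have the same form. Their coefficients are smaller by a factor $F^{-1/10}$, by Lemma \ref{nonres} and because $|v_j|/\ell_i\le B^{-13}$. A number of repetitions depending only on $k$ leaves coefficients $O(K^{-k_1})$. Let $M_0$ bound the charges that have occurred.

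By Lemma \ref{mis}, (R1) and (R2), the resulting system is
\begin{equation}\label{red}
i(\partial_t+2v_j\cdot\nabla_x)a_j+\partial_z^2a_j=\Big(2\sum_l|a_l|^2-|a_j|^2\Big)a_j+2\sum_{r\ni j}e^{\pm i\delta_rt}a_la_m\bar a_{l'}+\mathcal R_j.
\end{equation}
In the second sum $l'$ is opposite to $j$ in $r$, the other two vertices are $l,m$, and the sign is negative when $j$ is a pump of $r$. The remainder $\mathcal R_j$ is a finite sum of terms
\begin{equation}\label{rem}
c\,e^{it\sum m_r\delta_r}\mathcal M,\qquad\mathcal M\text{ of charge }[j]+\sum m_r\varrho_r.
\end{equation}
We have $c=O(B^C/F)$ if $\mathcal M$ is linear, and $c=O(B^{-1})$ otherwise.

For the profiles $b_j$ defined by \eqref{prof}, multiply \eqref{red} by $|t|$. The cubic terms keep their form and $\mathcal R_j$ becomes small. The term $\partial_z^2a_j$ becomes $(4|t|)^{-1}\partial_\zeta^2b_j$, which is small for $|t|\ge K^c$.

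\subsection{Proof of Proposition \ref{event}}

By (R3), the amplitudes of the center and the partners of a gate can be taken to vanish before its window. Let $I$ be the number of inputs. Apply Lemma \ref{focus} to a function $\chi$ supported in $[-2,2]^3$ which takes its maximum $\sqrt{(2I-1)\rho}$ on $[-1,1]^3$. Let $t_\circ=B^{c_1}$, with $c_1>0$ to be chosen in Step 2.

{\it Step 1. Before the focus.} On $[-F^{4/5},-t_\circ]$ only the inputs are present, and the leading system is
\begin{equation}\label{xpm}
i|t|(\partial_t+2v_j\cdot\nabla_x)b_j=\Big(2\sum_l|b_l|^2-|b_j|^2\Big)b_j.
\end{equation}
The moduli are transported, and the phases are then found by integration against $dt/|t|$. The linearized system for a perturbation $b_j'$ is solved in the same way, first for $\re(\bar b_jb_j')$ and then for $b_j'$. These operations preserve moderate functions. Apply Lemma \ref{corr} backward from the data $b_j=\beta_M/\sqrt{2I-1}$ at $t=-t_\circ$, with $M\ge1/c_1$. This defines the $b_j^-$.

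{\it Step 2. The focus.} On $|t|\le t_\circ$, the transport term and $\mathcal R_j$ have coefficients $O(B^{-1})$. Without them, $a_j=\psi/\sqrt{2I-1}$ solves \eqref{red}. Measure functions by the norms of $Z^\alpha a$ in $L_{t,X}^\infty L_z^2$, where $Z$ ranges over $\partial_t,\partial_X,\partial_z$ and $z+2it\partial_z$. These operators obey the Leibniz rule on the monomials in \eqref{red}. By Lemma \ref{focus}, $|Z^\alpha\psi|$ is bounded by $\langle t\rangle^{-1/2}$ times a power of $\log(2+|t|)$, with no logarithm for $\alpha=0$.

Gronwall's inequality and induction on $\alpha$ show that solving the linearized system costs $t_\circ^{C_1}$ times a power of $\log K$, with $C_1$ independent of $\alpha$. Choose $c_1<1/(10C_1)$. Then the iteration of Lemma \ref{corr} applies in these norms and continues the solution of Step 1. At $t=t_\circ$ the profiles are moderate, and $|b_j|^2-\rho$ is small on $[-1,1]^3$. All phases vanish at $t=0$, $x=0$, and $\psi(0,0,\cdot)\ne0$. Hence $\sup|u(0)|\ge c$.

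{\it Step 3. Gates that have already acted.} Consider a window, or the final interval $[B^{10},F^{4/5}]$. Suppose that a term of \eqref{red}, written as in \eqref{rem}, has $m_r\ne0$ for a rectangle of an earlier window. The $\mu_r$ are rationally independent. So its frequency $\sum m_r\delta_r$ exceeds $1/t$, $B^{-10}$ and the $\delta_r$ of the current window by a factor $K^c$.

Remove this term by adding to $b_j$ the same monomial divided by $t\sum m_r\delta_r$, with the appropriate sign, and repeat as in Section \ref{nf}. Up to errors $O(K^{-k_1})$, this deletes the earlier rectangles from \eqref{red}. It leaves a small remainder with the same structure of charges. The change of unknowns is the identity plus a small differential polynomial, so it can be inverted to any order. It gives the matching condition between consecutive intervals. By (R2), it is the identity for $t\ge CB^{21}$.

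{\it Step 4. A window other than the last.} For $t\le B^{10}$ the transport term is small, because $t|v_j|/\ell_i\le B^{-3}$. The leading system is therefore an ordinary differential equation in $\sigma=\log(t/\bar t)$ at each $y$. It conserves $W=\sum|b_l|^2$. After removal of the factor $e^{-2iW\sigma}$, it splits into one copy of \eqref{ode} for each gate of the generation, and the equation $i\dot b=-|b|^2b$ for each other node. Between $t_\circ$ and the first window only the latter equation occurs, and Lemma \ref{corr} applies directly.

Choose strictly nested cubes $[-1,1]^3=\mathcal Q_0\supset\mathcal Q_1\supset\cdots\supset[-3/4,3/4]^3$. Assume that, at the start of the $m$th window, every pump already created and not yet used has $|b_j|^2$ equal to its intensity on $\mathcal Q_{m-1}$, up to a small error. For each gate, Lemma \ref{gate}(2) or (3) provides a value of $\varkappa$ that gives the assigned intensity to the node carrying it. Let $\varkappa(y)$ be this value times a cutoff supported in $\mathcal Q_{m-1}$ and equal to $1$ on $\mathcal Q_m$.

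Define $b^0$ as follows. The center and the partners are given by the solution with parameter $\varkappa(y)$, each partner being rotated to account for the phases of its pumps. Each pump is its evolution without the gate, multiplied by the ratio of $p_r$ at $\varkappa(y)$ to $p_r$ at $0$.

Divide the centers and partners, and their equations, by $\Gamma(\sigma)$, which is the same for all gates of the generation. By (R3), each term in those equations contains such an unknown, so the coefficients remain moderate or small. The error of $b^0$ is small, and Lemma \ref{gate}(1) supplies the operator $\mathcal I$. Lemma \ref{corr} now gives a solution in the window and recovers the inductive assumption. The new amplitudes are supported in $\operatorname{supp}\varkappa$. At the start of the window $\Gamma\le K^{-k_1}$, by the choice of $\gamma$. Their sudden appearance is therefore an admissible jump.

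{\it Step 5. The last window and the separation of the beams.} We treat $[B^9,B^{10}]$ and $[B^{10},F^{4/5}]$ as a single problem. Its side conditions are the matching condition at $B^{10}$ and the requirement that the output end at $b_*$. The leading system on the second interval is \eqref{xpm}.

The final moduli in the last amplifier are smooth functions of $|\varkappa|^2$, and the output has wave vector zero. So, up to a small error, the parameter $\varkappa(y)$ produces the output
\[
G(\varkappa)\,e^{i\Theta[|\varkappa|^2]},
\]
where $\Theta$ is real and is obtained by integrating squared moduli along rays. By Lemma \ref{gate}(2), this map has the inverse
\[
b_*\longmapsto G^{-1}(b_*)\,e^{-i\Theta[|G^{-1}(b_*)|^2]}.
\]
The inverse and its differential preserve moderate functions and the support of $b_*$. This defines $b^0$. To solve the linearized problem, first solve forward as in Steps 4 and 1. The error in the output is supported in $\operatorname{supp}b_*$, and it is cancelled by a variation of $\varkappa$ given by that differential. Lemma \ref{corr} applies once more.

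At $t=\pm F^{4/5}$ the boxes are disjoint, so the non-resonant corrections vanish. Finally, cut off $u$ smoothly where $|z|$ is comparable to $B\langle t\rangle$. The error is smaller than every power of $K$. This proves Proposition \ref{event}. \qed

\section{The arrangement of the beams in space}

This section proves Proposition \ref{place}. Nearby events are separated by a random choice of the fine parameters. Distant ones are separated by the coarse parameters.

\subsection{The fine parameters}

\begin{lemma}\label{fine}
Fix $\Lambda$ and an integer $d_1$, and let $j_1$ be large. The fine parameters can be chosen so that the following holds for every choice of the coarse ones. All circuits are non-degenerate, and two beams without a common event have disjoint tubes whenever they are joined by a path of at most $d_1$ events.
\end{lemma}

\begin{proof}
Choose the fine parameters independently and uniformly. We show that, for given coarse parameters, each requirement fails with probability $O(K^{-c})$. A requirement involves boundedly many events, and so boundedly many coarse choices. Each event is involved in boundedly many requirements. The Lov\'asz local lemma \cite{EL} states that bad events of probability at most $p$, each independent of all but $m$ others, can be avoided simultaneously if $4pm\le1$. It then gives the result.

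{\it Step 1.} Condition (1) of Definition \ref{nd} fails with probability $O(B^{-1})$. For condition (2) we use the Remez inequality \cite{BG}: a polynomial of degree $m$ on a cube is smaller than $\epsilon$ times its supremum on a set of relative measure $O(\epsilon^{1/m})$.

{\it Step 2.} Let $E_1,E_2,\dots$ be the shortest path of events from one beam to the other. It has at least two members. The difference of the axes of the two tubes is
\[
Y(t)=2\sum_m\pm(t-t_{E_m})D_m,
\]
where $D_m$ is the difference of the wave vectors of two distinct nodes of $E_m$. Use the units of $E_1$. The scales of the first six events differ from these by at most $B^C$. By symmetry it suffices to show that $|Y(t)|$ exceeds $B^C(F+|t-t_{E_1}|)$ for all $t$.

Call a coordinate \emph{free} in $E_m$ if a parameter $\xi$ or $\eta$ enters that coordinate of $D_m$ linearly with a nonzero coefficient. This parameter changes the other coordinates by $O(B^C)$ at most. The formulas for the lenses give the following facts.
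\begin{itemize}
\item If the two nodes are an input and the output, both tangential coordinates are free.
\item If one is an input, the second coordinate is free. It is normal for the preceding event.
\item If one is the output, the first coordinate is free. It is normal for the following event. The exception is an opposite node of the first generation, for which the second coordinate is free through a parameter $\xi$.
\end{itemize}

Suppose that two different coordinates are free in $E$ and $E'$, which are among the first six events and may coincide. Consider times at distance at least $F^{9/10}$ from $t_E$ and $t_{E'}$, and fix all the other parameters. A collision places the two free parameters within $B^CF^{1/10}$ of a curve whose coordinates are fractional linear functions of $t$. Such a curve consists of at most three monotone arcs. So the probability is $O(B^CF^{1/10}/P)$.

{\it Step 3.} At every interior event of the path, except possibly the latest one, the two nodes are an input and the output. If the path has at least six members, two adjacent events among $E_2,\dots,E_5$ are of this kind. Every time is far from one of them, and Step 2 suffices.

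Suppose that the path is shorter. In the later of $E_1,E_2$, the normal coordinate of the earlier one is free. In the earlier one, a tangential coordinate is free. So Step 2 covers all times except those within $F^{9/10}$ of $t_E$, where $E$ is $E_1$ or $E_2$.

For these times, look at the coordinate normal to $E$. No event simultaneous with $E$ contributes to it. Put $S=F$ if a long side of a lens parallel to it, or a side of a square, contributes to it. Otherwise put $S=P$. In the exceptional case listed above, use instead the coordinate that is free through $\xi$, with $S=F$.

In every case, the chosen coordinate of $Y$ has slope $O(B^CS)$. It contains linearly a parameter of range at least $B^{-C}S$, which belongs to an event at time distance at least $B^{-C}F$ from $E$. Except with probability $O(B^CF^{-1/20})$, its modulus at $t_E$ is therefore at least $SF^{19/20}$. It varies by $O(B^CSF^{9/10})$ on the interval, which excludes a collision.
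\end{proof}

\subsection{The coarse parameters}

We return to the original variables. Let $\tau_j$ be the time between the events of type I in levels $j-1$ and $j$, and put $R_j=K_j\tau_j$. By \eqref{scales}, $\tau_j$ is a finite sum of geometric sequences. For large $j$,
\begin{equation}\label{ratio}
\Lambda^{-1/50}\le\tau_j/\tau_{j-1}\le\Lambda^{-1/200}.
\end{equation}
At level $j$, tubes have radius at most $K_j^{0.7}=o(R_j)$. Every side is $o(K_j)$, apart from the coarse parts of the squares.

Each pump of a square in an event of type I at level $j+1$ determines a \emph{station} of level $j$. It consists of the earlier events that feed this pump, back to and including the events of type I in level $j$. The root similarly determines a station of level $j_2$. The \emph{children} of a station are the stations determined by its events of type I. Its \emph{beams} are the nodes of its events, other than the inputs of its events of type I. The inputs of the earliest events are assigned to fictitious children.

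By \eqref{count}, a station has at most $\Lambda^{5/2}$ nodes when $\Lambda$ is large. The fast events of a station $S$ of level $j$ lie within $o(R_j)$ of one point $x_S$. A child $S'$ whose pump has wave vector $v'$ satisfies
\begin{equation}\label{child}
x_{S'}=x_S-2\tau_jv'+o(R_j).
\end{equation}

\begin{proof}[Proof of Proposition \ref{place}]
Let $M=\Lambda^5$, and let $d_0$ be the least integer with $2^{d_0}>8M$. Fix the fine parameters by Lemma \ref{fine} with $d_1=2n_0(d_0+3)$. The coarse parameters are chosen level by level, starting from the root. All values below are rounded to the grid \eqref{menu}.

{\it Step 1. Slowing down.} Let $S$ be a station of level $j$, put $K=K_j$, and assume that its pump has a wave vector of length at most $\Lambda K$. A square with coarse side $(c,c)$ adds $c$ to the second tangential component of both pumps. In the events of type III, use this to reduce that component to $O(K\Lambda^{-2})$. It is the normal component for type II.

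In the events of type II, give coarse side $0$ to the first generation of squares and to all auxiliary rectangles. At a converter on a node with tangential wave vector $v\in\C$, give the main rectangle the coarse side $-v/(1+i)$. Up to errors $O(K\Lambda^{-2})$, the center then has tangential wave vector $0$, and those of the main pumps have length $|v|/\sqrt2$. After $N$ generations, all the remaining pumps have wave vectors of length at most $K/100$.

{\it Step 2. Spreading.} Use the last generation of squares of type II to give the second tangential component one of $\lceil\Lambda^{0.9}\rceil$ equally spaced values in $[0,K/10]$. Distribute these values evenly over the station. This component is normal for type I, so at most $2\Lambda^{1.6}$ children share each value.

Now choose the coarse sides of type I one at a time, with lengths between $K/10$ and $K/3$. Require the two new pumps to be at distance at least $K\Lambda^{-0.9}$ from all those already chosen with the same normal value. This excludes a fraction $O(\Lambda^{1.6-1.8})$ of the choices. The children then have $|v'|\le K$, which continues the induction. By \eqref{child}, the points $x_{S'}$ are separated by $cR_j\Lambda^{-0.9}$, with $c$ absolute.

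All beams of the children have wave vectors of length at most $10K$. So they stay in the ball of radius $C_0R_j$ about $x_S$, for an absolute $C_0$. Call this ball the \emph{core} of $S$. By \eqref{ratio}, $R_{j-1}\le R_j\Lambda^{-0.98}$. Hence the doubled cores of the children are disjoint and contained in the core of $S$. The top station is given a fictitious parent whose core is $\R^3$.

{\it Step 3. Leaving room for faster beams.} Let $\mathcal L(S)$ be the set of lines in $\R^3$ along which the beams of the children of $S$ move. It has at most $M$ elements. For $m\ge2$, give weight $2^m$ to each line in $\mathcal L(S^{(m)})$ that meets the doubled core of $S$, where $S^{(m)}$ is the $m$th ancestor of $S$. These lines are already fixed when the children of $S$ are placed. We arrange that their total weight is at most $8M$ for every $S$.

In Step 2, a given line meets the doubled core of one of the two new children for a fraction $O(\Lambda^{-0.9})$ of the choices. By Markov's inequality, we may also require that each of these doubled cores meet at most a quarter of the weight of $S$. The weight of a child is then at most $4M+2\cdot\frac14\cdot8M=8M$, as claimed. Since $2^{d_0}>8M$, the beams of the children of $S$ miss the core of every descendant of $S$ at depth $d_0$ or more.

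{\it Step 4.} Suppose that two tubes meet. Each lies in the core of the parent of its station. These two cores intersect, so one parent is the other or a descendant of it. By Step 3 the depth is less than $d_0$. The beams are therefore joined by a path of at most $d_1$ events, and by Lemma \ref{fine} they have a common event.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BO} \'A. B\'enyi and K. Okoudjou, \emph{Local well-posedness of nonlinear dispersive equations on modulation spaces}, Bull. Lond. Math. Soc. 41 (2009).
\bibitem{BPSS} J. L. Bona, G. Ponce, J.-C. Saut and C. Sparber, \emph{Dispersive blow up for nonlinear Schr\"odinger equations revisited}, J. Math. Pures Appl. 102 (2014).
\bibitem{BS1} J. L. Bona and J.-C. Saut, \emph{Dispersive blowup of solutions of generalized Korteweg--de Vries equations}, J. Differential Equations 103 (1993).
\bibitem{BS2} J. L. Bona and J.-C. Saut, \emph{Dispersive blow-up II. Schr\"odinger-type equations, optical and oceanic rogue waves}, Chin. Ann. Math. Ser. B 31 (2010).
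\bibitem{BG} Yu. Brudnyi and M. Ganzburg, \emph{On an extremal problem for polynomials in $n$ variables}, Math. USSR Izv. 7 (1973).
\bibitem{BCGS} K. Buck, A. Carballeira, J. G\'omez-Serrano and J. Shi, \emph{Blow-up for energy supercritical defocusing nonlinear Schr\"odinger equations in dimensions three, four and five}, arXiv:2609.23685.
\bibitem{Ca} R. Carles, \emph{Geometric optics and long range scattering for one-dimensional nonlinear Schr\"odinger equations}, Comm. Math. Phys. 220 (2001).
\bibitem{CDS} R. Carles, E. Dumas and C. Sparber, \emph{Multiphase weakly nonlinear geometric optics for Schr\"odinger equations}, SIAM J. Math. Anal. 42 (2010).
\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, \emph{Transfer of energy to high frequencies in the cubic defocusing nonlinear Schr\"odinger equation}, Invent. Math. 181 (2010).
\bibitem{CM} D. C\'ordoba and L. Mart\'inez-Zoroa, \emph{Blow-up for the incompressible 3D-Euler equations with uniform $C^{1,1/2-\epsilon}\cap L^2$ force}, arXiv:2309.08495.
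\bibitem{DZ} P. Deift and X. Zhou, \emph{Long-time asymptotics for solutions of the NLS equation with initial data in a weighted Sobolev space}, Comm. Pure Appl. Math. 56 (2003); numbering as in arXiv:math/0206222.
\bibitem{DSS} B. Dodson, A. Soffer and T. Spencer, \emph{The nonlinear Schr\"odinger equation on $\Z$ and $\R$ with bounded initial data: examples and conjectures}, J. Stat. Phys. 180 (2020).
\bibitem{EL} P. Erd\H{o}s and L. Lov\'asz, \emph{Problems and results on 3-chromatic hypergraphs and some related questions}, in Infinite and Finite Sets, North-Holland, 1975.
\bibitem{FD} J. Fritz and R. L. Dobrushin, \emph{Non-equilibrium dynamics of two-dimensional infinite particle systems with a singular interaction}, Comm. Math. Phys. 57 (1977).
\bibitem{HPTV} Z. Hani, B. Pausader, N. Tzvetkov and N. Visciglia, \emph{Modified scattering for the cubic Schr\"odinger equation on product spaces and applications}, Forum Math. Pi 3 (2015).
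\bibitem{Kl} F. Klaus, \emph{Global well-posedness of defocusing cubic NLS in $M^{\infty,1}(\R)$}, arXiv:2609.29147.
\bibitem{KWXZ} S. Kotani, Y. Wang, J. Xu and S. Zhang, \emph{Global flows for the cubic nonlinear Schr\"odinger equation without decay assumptions}, arXiv:2609.23324.
\bibitem{LS} H. Lindblad and A. Soffer, \emph{Scattering and small data completeness for the critical nonlinear Schr\"odinger equation}, Nonlinearity 19 (2006).
\bibitem{MRRS} F. Merle, P. Rapha\"el, I. Rodnianski and J. Szeftel, \emph{On blow up for the energy super critical defocusing nonlinear Schr\"odinger equations}, Invent. Math. 227 (2022).
\bibitem{Oh} T. Oh, \emph{Global existence for the defocusing nonlinear Schr\"odinger equations with limit periodic initial data}, arXiv:1502.02258.
\end{thebibliography}

\end{document}
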